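\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{sub}{}[section]
\newtheorem{subsub}{}[sub]
\newcommand{\Ssect}[2]{\begin{sub}\label{#2}{\sc #1}\rm\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ky}{{\mathcal Y}}
\newcommand{\kz}{{\mathcal Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\bo}{{\mathfrak b}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\tc}{{\mathfrak t}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\zz}{{\mathfrak z}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Non-reduced Springer fibres}
\author{Claude}
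\date{Autonomous unpublished manuscript}

\begin{abstract}
The Springer fibre of a nilpotent matrix is a fibre of a morphism, so it has a
natural scheme structure. We study the multiplicities of its components.

-- They are all equal to 1 exactly when the Jordan type contains neither
$(4,2)$ nor $(3,3,1)$.

-- For two Jordan blocks we compute all of them, and show that the fibre is
Cohen--Macaulay. If both blocks have size $k$, the fibre is a flat limit of
$(\P_1)^k$ and the sum of its multiplicities is an Euler number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$, and $e$ a nilpotent
endomorphism of $V$ with Jordan blocks of sizes
$\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$. The {\em Springer fibre} $\kb_e$
is the closed subscheme of the variety of complete flags
$0=F_0\subset\cdots\subset F_n=V$ defined by the conditions
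\[eF_i\subset F_{i-1}\ ,\qquad 1\leq i\leq n\ .\]
It is the scheme-theoretic fibre over $e$ of the Springer resolution. Its
irreducible components $X_T$ are indexed by the standard tableaux $T$ of shape
$\lambda$ (cf. \cite{sp}). Let $m_T$ be the {\em multiplicity} of $X_T$, i.e.
the length of the local ring of $\kb_e$ at the generic point of $X_T$.

\medskip

{\em Notation:} All schemes are over $\C$. The $\lambda_i$ are the lengths of
the rows of the Young diagram. We say that $\lambda$ {\em contains} $\mu$ if
$\lambda_i\geq\mu_i$ for every $i$. We also write $\kb_\lambda$ for $\kb_e$.

\bigskip

\Ssect{The scheme structure of Springer fibres}{intro}

\begin{subsub} The problem -- \rm
Springer fibres are defined in every simple Lie algebra. For a subregular
element in type $A$, $D$ or $E$, the fibre is the fundamental cycle of a
rational double point, and its multiplicities are the coefficients of the
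highest root (cf. \cite{ar}, \cite{sl}). So it is reduced in type $A$, and not
in types $D$ and $E$. For an arbitrary nilpotent matrix there are three
questions.
\begin{enumerate}
\item[(i)] For which $\lambda$ are all the $m_T$ equal to 1?
\item[(ii)] What are the $m_T$, and has $\kb_\lambda$ embedded components?
\item[(iii)] Is there a geometric explanation of the multiplicities?
\end{enumerate}
We answer (i) in general, and (ii) and (iii) for two Jordan blocks.

The work on these fibres that we know concerns their reduced components. These
are smooth if $\lambda$ is a hook or has two rows (cf. \cite{fu}), and normal
if $\lambda$ has two columns (cf. \cite{pe_sm}). The types for which they are
all smooth are found in \cite{fr_me1}. We have not found the multiplicities
computed beyond the subregular case.
\end{subsub}

\begin{subsub} Generically reduced fibres -- \rm
The answer to (i) is

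\medskip

{\bf Theorem A: }{\em The scheme $\kb_\lambda$ is generically reduced if and
only if $\lambda$ contains neither $(4,2)$ nor $(3,3,1)$. This means that
$\lambda$ is a hook, or $\lambda=(3,3)$, or $\lambda_1\leq 3$ and
$\lambda_2\leq 2$.}

\medskip

We show that $m_T=1$ exactly when the centraliser of $e$ has a dense orbit in
$X_T$. This uses the standard duality between the differential of a moment map
and the infinitesimal action. The same duality is applied to Hitchin fibres in
\cite{ba_fa}. The dense orbits themselves were studied by Fresse and Melnikov
in \cite{fr_me2}, and the list above is theirs: it is the transpose of the list
of \cite{fr_me1}. We give direct proofs of the facts that we need about them.
\end{subsub}

\begin{subsub}\label{two} The case of two Jordan blocks -- \rm
Let $T$ be a standard tableau of shape $(a,b)$. Take the entries $j$ of the
second row in increasing order, and join each of them to the largest entry
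$i<j$ of the first row that has not yet been used. We get $b$ pairs $(i,j)$,
the {\em arcs} of $T$. They do not cross, and the integers lying strictly
between the ends of an arc are joined among themselves. Let
\[P_T\ =\prod_{(i,j)\text{ arc of }T}(y_i-y_j)\ \in\ \C[y_1,\ldots,y_n]\ .\]
These polynomials are linearly independent. Our main result is

\medskip

{\bf Theorem B: }{\em Let $\lambda=(a,b)$.

{\bf 1 -- } The scheme $\kb_\lambda$ is Cohen--Macaulay. In particular it has
no embedded components.

{\bf 2 -- } Its multiplicities are determined by the identity
\[\sum_T m_TP_T\ =\ \prod_{i=1}^b(y_i-y_{a+i})\ .\]

{\bf 3 -- } If $a=b=k$, then $\kb_\lambda$ is the fibre over $0$ of a flat
family of subschemes of the flag variety, parametrised by $\A^k$, whose general
fibre is isomorphic to $(\P_1)^k$.}

\medskip

For $b=1$ the product is the highest root $y_1-y_n$. Part {\bf 3} answers
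(iii): $m_T$ is the number of sheets of $(\P_1)^k$ that come together along
$X_T$. If $a>b$, then $\kb_{(a,b)}$ is, up to smooth factors, an open subset of
$\kb_{(a,a)}$.

\medskip

{\bf Corollary C: }{\em {\bf 1 -- } $\kb_{(a,b)}$ is reduced if and only if
$b\leq1$ or $a\leq3$.

{\bf 2 -- } If $b\geq1$ and $a\geq 3b-2$, then $\kb_{(a,b)}$ has a component of
multiplicity $b!$. If $\lambda$ contains $(3b-2,b)$, then $\kb_\lambda$ has a
component of multiplicity at least $b!$.

{\bf 3 -- } For $\lambda=(k,k)$ we have $\sum_Tm_T=E_{k+1}$, where
$\sum_rE_rz^r/r!=\sec z+\tan z$.}

\medskip

{\bf Remark: } The coefficients in theorem B, {\bf 2} are known in
combinatorics, as entries of the transition matrix between the Specht basis and
the web basis (cf. \cite{rh}, \cite{hjo}). The enumeration used in corollary C,
{\bf 3} is due to Nakamigawa \cite{na1}. In \cite{na2} he also computes the
coefficient of the arcs $(1,2),(3,4),\ldots,(2k-1,2k)$. It is alternately a
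Genocchi number and a median Genocchi number: $1,1,1,2,3,8,17,56,\ldots$
\end{subsub}

\begin{subsub} The Steinberg scheme -- \rm
We prove theorem B by cutting a flag of $\kb_{(k,k)}$ in the middle. The two
halves give two flags in a single space of dimension $k$, stable under the same
endomorphism. So $\kb_{(k,k)}$ is locally modelled on the fibre product of two
copies of the Springer resolution of $\GL_k$.

Bezrukavnikov and Riche proved in \cite{be_ri} that certain varieties $\kz_w$,
indexed by the Weyl group, are Cohen--Macaulay. We find the equations of
$\kz_w$ for the longest element $w_0$ (theorem \ref{stein}). They show that the
fibre product, with all its nilpotents, is the special fibre of $\kz_{w_0}$.
This step is valid for every reductive group.
\end{subsub}

\begin{subsub} Remaining questions -- \rm
With three or more blocks, we obtain in general only lower bounds for the $m_T$
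(lemma \ref{box}). We show that $\kb_\lambda$ is reduced for hooks. We do not
decide whether there are embedded components for the other types with three or
more blocks.
\end{subsub}

\end{sub}

\bigskip

\Ssect{The smallest non-reduced example}{ex}

Let $\lambda=(4,2)$. Then $\kb_\lambda$ is a surface with nine components. Put
$\alpha_i=y_i-y_{i+1}$. The $P_T$ are the six products $\alpha_i\alpha_j$ with
$j\geq i+2$, and the three products
$\alpha_i(\alpha_{i-1}+\alpha_i+\alpha_{i+1})$ with $2\leq i\leq4$. We have
\[(y_1-y_5)(y_2-y_6)\ =\ \alpha_2\alpha_4+\sum_TP_T\ .\]
So the component with arcs $(2,3)$, $(4,5)$ is double, and the eight others
have multiplicity 1.

\end{sub}

\bigskip

\Ssect{Outline of the paper}{outline}

Section 2 collects the facts that we use about the components of Springer
fibres. Section 3 treats question (i). In section 4 we find the equations of
$\kz_{w_0}$. In section 5 we construct the degeneration of $(\P_1)^k$, and
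prove theorem B and corollary C.

\end{sub}

\section{Preliminaries}

Let $G=\GL(V)$, with Lie algebra $\g$. Let $Z\subset G$ be the centraliser of
$e$, with Lie algebra $\zz$. Let $d=\sum_i(i-1)\lambda_i$. The group $Z$ is
connected, of dimension $n+2d$.

\bigskip

\Ssect{Components of Springer fibres}{comp}

(cf. \cite{sp})

\begin{subsub} Tableaux -- \rm
For $F\in\kb_e$, the Jordan types of the restrictions $e_{|F_i}$ form an
increasing sequence of diagrams, i.e. a standard tableau of shape $\lambda$.
The flags with tableau $T$ form an irreducible locally closed subset of
dimension $d$, and $X_T$ is its closure.
\end{subsub}

\begin{subsub}\label{orb} Triangular matrices -- \rm
Fix a basis $\epsilon_1,\ldots,\epsilon_n$ of $V$. Let $B\subset G$ be the
upper triangular group, $\nn$ the space of strictly upper triangular matrices
and $O$ the conjugacy class of $e$. The scheme
$\{g\in G\,;\ g^{-1}eg\in\nn\}$ is a principal $B$-bundle over $\kb_e$, and a
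principal $Z$-bundle over the scheme $O\cap\nn$. Hence $\kb_e$ is reduced if
and only if $O\cap\nn$ is. The components of these two schemes correspond, and
dense $Z$-orbits correspond to dense $B$-orbits.
\end{subsub}

\begin{subsub}\label{box}{\bf Lemma: }
Let $T$ be a standard tableau of shape $\lambda$, and $T'$ the tableau, of
shape $\lambda'$, obtained by removing the entry $n$.

{\bf 1 -- } We have $m_T\geq m_{T'}$.

{\bf 2 -- } Suppose that $n$ is in the last row of $T$. Then $m_T=m_{T'}$, and
if $\kb_\lambda$ is Cohen--Macaulay, so is $\kb_{\lambda'}$.
\end{subsub}

\begin{proof}
Let $\Pi$ be the projective space of hyperplanes of $V$ containing $\im(e)$,
and $p:\kb_e\to\Pi$ the morphism $F\mapsto F_{n-1}$. Its scheme-theoretic fibre
over $H$ is $\kb_{e_{|H}}$.

Suppose that $n$ is in row $r$ and column $c$. Then $e_{|H}$ has type
$\lambda'$ exactly when $H$ contains $\ker(e^{c-1})$ but not $\ker(e^c)$. The
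group $Z$ acts on $V/\im(e)$ through the full stabiliser of the images of the
$\ker(e^i)$. So these hyperplanes form one $Z$-orbit $\Omega$, of dimension
$r-1$. It is open in $\Pi$ if $r$ is the last row.

Let $H\in\Omega$. The action morphism $Z\times\kb_{e_{|H}}\to p^{-1}(\Omega)$
is a base change of the orbit map $Z\to\Omega$, so it is smooth and surjective.
It sends $Z\times X_{T'}$ onto a dense subset of $X_T$. Hence the locally
closed subscheme $p^{-1}(\Omega)$ of $\kb_e$ has length $m_{T'}$ at the generic
point of $X_T$. This proves {\bf 1}. In {\bf 2}, $p^{-1}(\Omega)$ is open in
$\kb_e$, and both assertions follow.
\end{proof}

\end{sub}

\bigskip

\Ssect{Components for two Jordan blocks}{comp2}

(cf. \cite{fu})

Let $T$ be of shape $(a,b)$. The product of the $y_j$, for $j$ in the second
row, occurs in $P_T$ with coefficient $\pm1$. All the other monomials of $P_T$
have a smaller sum of indices. Since $T$ is determined by its second row, the
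$P_T$ are linearly independent.

Now let $\lambda=(k,k)$. By \cite{fu}, the flags of $X_T$ satisfy
\begin{equation}\label{arc}
F_j=e^{-\delta}(F_{i-1})\quad\text{for every arc }(i,j),\qquad
\delta=(j-i+1)/2\ ,
\end{equation}
and $X_T$ is a tower of $k$ $\P_1$-bundles, obtained by choosing
$F_1,F_2,\ldots$ in turn. If $i$ is in the first row, $F_i/F_{i-1}$ is an
arbitrary line in the plane $e^{-1}(F_{i-1})/F_{i-1}$. The other subspaces are
given by (\ref{arc}).

Let $\xi_l=-c_1(F_l/F_{l-1})$, on the flag variety. The next formula is well
known.

\begin{subsub}\label{deg}{\bf Lemma: } For $\lambda=(k,k)$ we have
\[\frac1{k!}\int_{X_T}\Big(\sum_{l=1}^{2k}y_l\xi_l\Big)^k\ =\ P_T\ .\]
\end{subsub}

\begin{proof}
Let $(i,j)$ be an arc. By (\ref{arc}) and a count of ranks, we have an exact
sequence of vector bundles on $X_T$
\[0\longrightarrow\ker(e^\delta)\otimes\ko\longrightarrow F_j
\stackrel{e^\delta}{\longrightarrow}F_{i-1}\longrightarrow0\ .\]
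Hence $\prod_{l=i}^j(1-\xi_l)=1$. By induction on $j-i$ it follows that
$(1-\xi_i)(1-\xi_j)=1$, i.e. $\xi_j=-\xi_i$ and $\xi_i^2=0$. So the left hand
side is $P_T\int_{X_T}\prod_i\xi_i$, where $i$ runs over the first row. These
$\xi_i$ are the relative hyperplane classes of the tower, so the integral is 1.
\end{proof}

\end{sub}

\section{Generically reduced Springer fibres}

\Ssect{Tangent spaces}{tan}

\begin{subsub}\label{crit}{\bf Proposition: }
For every closed point $F$ of $\kb_e$ we have
\[\dim(T_F\kb_e)\ =\ 2d-\dim(Z.F)\ .\]
In particular $m_T=1$ if and only if $Z$ has a dense orbit in $X_T$.
\end{subsub}

\begin{proof}
Let $\tN$ be the variety of pairs $(x,F)$ such that $xF_i\subset F_{i-1}$ for
every $i$. It is smooth of dimension $n^2-n$, and $\kb_e$ is the fibre over $e$
of the projection $\mu:\tN\to\g$.

Let $\bo_F\subset\g$ be the stabiliser of $F$ and $\nn_F$ its nilradical. The
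image of $d\mu$ at $(e,F)$ is $[\g,e]+\nn_F$. For the trace form this is the
orthogonal of $\zz\cap\bo_F$. So the kernel of $d\mu$ has dimension
\[\dim(\zz\cap\bo_F)-n\ =\ \dim(Z)-\dim(Z.F)-n\ =\ 2d-\dim(Z.F)\ .\]
Finally, $m_T=1$ if and only if the tangent space at a general point of $X_T$
has dimension $d$.
\end{proof}

\begin{subsub}\label{bad}{\bf Corollary: }
If $\lambda$ contains $(4,2)$ or $(3,3,1)$, then $\kb_\lambda$ is not
generically reduced.
\end{subsub}

\begin{proof}
By lemma \ref{box} it is enough to treat these two types.

{\em The case $\lambda=(4,2)$ -- } We have $d=2$. The subspaces
\[W_1=\im(e^3)\ ,\qquad W_3=\im(e^2)+\ker(e)\ ,\qquad W_5=\ker(e^3)\]
have dimensions $1,3,5$. They form a $Z$-stable filtration of $V$, and $e$ maps
each term into the preceding one. The complete flags refining it form a
component $\P(W_3/W_1)\times\P(W_5/W_3)$ of $\kb_e$. The group $Z$ preserves
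the two distinct lines $\im(e^2)/W_1$ and $\ker(e)/W_1$ of $W_3/W_1$, and $e$
induces a $Z$-equivariant isomorphism $W_5/W_3\to W_3/W_1$. So the orbits in
this component have dimension at most 1.

{\em The case $\lambda=(3,3,1)$ -- } We have $d=5$. Take $W_2=\im(e^2)$ and
$W_5=\ker(e^2)$. As before, the flags refining this filtration lie in $\kb_e$.
They form a component, since their dimension is $1+3+1$. We have
\[W_5/W_2\ =\ (\im(e)/W_2)\oplus(\ker(e)/W_2)\ ,\]
and $e$ identifies the three $Z$-modules $V/W_5$, $\im(e)/W_2$ and $W_2$. So
$Z$ acts on this component through $\GL_2\times\GL_1$. Scalars act trivially,
hence the orbits have dimension at most 4.
\end{proof}

\end{sub}

\bigskip

\Ssect{The other Jordan types}{good}

\begin{subsub}\label{hook}{\bf Lemma: }
If $\lambda=(m,1,\ldots,1)$, then $\kb_\lambda$ is reduced.
\end{subsub}

\begin{proof}
We can assume that $m\geq2$. Let $D\subset\nn$ be the subscheme defined by the
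minors of size $m$. Then $O\cap\nn$ is a closed subscheme of the open subset
$\{x^{m-1}\neq0\}$ of $D$, with the same points. By \ref{orb} it suffices to
show that $D$ is reduced.

The scheme $D$ is an intersection of subschemes of $\g$, each defined by a
bound on the rank of one lower left block. These are generic determinantal
schemes, hence reduced. Consider the smooth surjective morphism
$\GL_{2n}\to\g$ given by the lower left $n\times n$ block. The inverse images
of our subschemes are reduced, and stable under left and right multiplication
by upper triangular matrices. So they come from unions of Schubert varieties.
Scheme-theoretic intersections of unions of Schubert varieties are reduced
(cf. \cite{br_ku}, chapter 2), and the lemma follows.
\end{proof}

\begin{subsub}\label{col}{\bf Lemma: }
If $\lambda_1\leq3$ and $\lambda_2\leq2$, every component of $O\cap\nn$
contains a dense $B$-orbit.
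\end{subsub}

\begin{proof}
Let $c:\{1,\ldots,n\}\to\{1,2,3\}$ be a map, and $V_r$ the span of the
$\epsilon_i$ with $c(i)=r$. Let $\uu_c$ be the space of matrices $x$ such that
$x_{ij}=0$ unless $i<j$ and $c(i)<c(j)$. Let $\uu_c^0$ be the open subset where
$\ker(x)=V_1$ and $\ker(x^2)=V_1\oplus V_2$.

Let $x\in O\cap\nn$. Some basis is adapted both to the standard flag and to the
filtration by the $\ker(x^r)$, so $x$ is $B$-conjugate to an element of some
$\uu_c^0$. Hence each component of $O\cap\nn$ is the closure of a set
$B.\uu_c^0$, with $\dim(V_3)\leq1$. It suffices to find a dense orbit in
$\uu_c$ for the subgroup of $B$ preserving $V_1$ and $V_1\oplus V_2$.

Let $B_r=B\cap\GL(V_r)$. The group $B_1\times B_2$ has finitely many orbits in
$\Hom(V_2,V_1)$, and each contains a partial permutation matrix. So it has a
dense orbit in the subspace formed by the $x_{|V_2}$, $x\in\uu_c$. Let $A$ be a
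partial permutation matrix in this orbit. If $V_3=0$ the proof is finished.

Otherwise let $V_3=\C\epsilon_l$. An element $x\in\uu_c$ with $x_{|V_2}=A$ is
given by
\[x\epsilon_l=u+w\ ,\qquad u\in V_2\ ,\ w\in V_1\ ,\]
where $u$ and $w$ involve only indices smaller than $l$. Let $q$ be the largest
index smaller than $l$ with $c(q)=2$. It exists because $\uu_c^0$ is not empty.
We bring a general pair $(u,w)$ to a fixed form in three steps, none of which
changes $A$.
\begin{enumerate}
\item[--] Rescale each $\epsilon_j\in V_2$, $j\leq q$, together with
$A\epsilon_j$. This makes all the coordinates of $u$ equal to 1.
\item[--] Conjugate by $1+h$, where $h$ sends $\epsilon_q$ to a combination of
the $\epsilon_i\in V_1$, $i<q$, and kills the other basis vectors. This adds
$h(\epsilon_q)$ to $w$, so the coordinates of $w$ of index $i<q$ can be made
zero.
\item[--] Let $q<i<l$. If $\epsilon_i=A\epsilon_j$ for some $j$, then $j>l$. So
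we can rescale $\epsilon_i$, together with $\epsilon_j$ if it exists, without
changing $u$. This makes the remaining coordinates of $w$ equal to 1.
\end{enumerate}
Hence there is a dense orbit.
\end{proof}

\begin{subsub} Proof of theorem A -- \rm
The condition is necessary by corollary \ref{bad}. Conversely, suppose that
$\lambda$ contains neither $(4,2)$ nor $(3,3,1)$. If $\lambda_1\geq4$, then
$\lambda$ is a hook and we use lemma \ref{hook}. If $\lambda_1\leq3$ and
$\lambda_2\leq2$, we use lemma \ref{col}, \ref{orb} and proposition \ref{crit}.

There remains $\lambda=(3,3)$. Here we use theorem B, whose proof does not
depend on this section. Put $[ij]=y_i-y_j$. We have
\begin{equation}\label{plu}
[pr][qs]\ =\ [pq][rs]+[ps][qr]\ .
\end{equation}
Four applications of this identity give
\begin{align*}
[14][25][36]\ =\ &[12][34][56]+[12][36][45]+[14][23][56]\\
&+[16][23][45]+[16][25][34]\ .
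\end{align*}
So the five multiplicities are equal to 1.\qed
\end{subsub}

\end{sub}

\section{The Steinberg scheme}

In this section $G$ is any connected reductive group, with Lie algebra $\g$. We
fix a Borel subgroup $B$ and a maximal torus in it, with Lie algebras $\bo$ and
$\tc$. The roots of $\bo$ are the positive ones. Let $W$ be the Weyl group,
with its Bruhat order, and $w_0$ its longest element.

\bigskip

\Ssect{The varieties $\kz_w$}{zw}

(cf. \cite{be_ri})

\begin{subsub} Definitions -- \rm
Let $\tg=\{(x,gB)\in\g\times G/B\,;\ x\in g\bo\}$. It is smooth, of dimension
$\dim(\g)$. Let $\nu:\tg\to\tc$ send $(x,gB)$ to the component of $g^{-1}x$ in
$\tc$. Let
\[\kz\ =\ \tg\times_\g\tg\ ,\]
and let $\nu_1,\nu_2:\kz\to\tc$ be the maps coming from the two factors.

For $w\in W$, let $\kz_w^0\subset\kz$ be the set of points lying over the
$G$-orbit of $(B,wB)$. It is a vector bundle over this orbit, with fibre
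$\bo\cap w\bo$. Its dimension is $\dim(\g)$, the map $\nu_1$ is smooth on it,
and $\nu_2=w^{-1}\nu_1$ on it. Let $\kz_w$ be its closure, with the reduced
structure.

The scheme $\kz$ is defined by $\dim(\g)$ equations in $\tg\times\tg$, so it is
a local complete intersection, with components the $\kz_w$. It is \'etale over
the regular semisimple locus of $\g$, which is met by the image of each
component. Hence $\kz$ is reduced.
\end{subsub}

We will use the following result of Bezrukavnikov and Riche (\cite{be_ri},
section 2). It is stated there for semisimple groups. The centre of $\g$ only
contributes a factor which is an affine space.

\begin{subsub}\label{BR}{\bf Theorem: }
For every $w\in W$ the variety $\kz_w$ is Cohen--Macaulay.
\end{subsub}

The decomposition of $\kz$ into the $\kz_w^0$ shows that the fibres of $\nu_1$
have dimension $\dim(\g)-\dim(\tc)$. It follows that
$\nu_1:\kz_w\to\tc$ is flat.

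\begin{subsub}\label{schub} Schubert classes -- \rm
Let $R_w$ be the set of positive roots $\beta$ such that $s_\beta w>w$, or
equivalently $w^{-1}\beta>0$. There is a polynomial $Q_w$ on $\tc\times\tc$
such that, for every $h\in\tc$,
\[Q_w(h,v^{-1}h)=0\quad\text{if }v\not\leq w\ ,\qquad
Q_w(h,w^{-1}h)=\prod_{\beta\in R_w}\beta(h)\ .\]
Indeed, the torus-equivariant cohomology of $G/B$ is a quotient of
$\C[\tc\times\tc]$, and restriction to the fixed point $vB$ is restriction to
the subspace $\{(h,v^{-1}h)\}$. Up to sign, we take for $Q_w$ a representative
of the class of $\overline{BwB}/B$. This variety contains $vB$ only if
$v\leq w$. It is smooth at $wB$, with normal weights $-\beta$, $\beta\in R_w$.

We view $Q_w$ as a function on $\kz$ through $(\nu_1,\nu_2)$.
\end{subsub}

\end{sub}

\bigskip

\Ssect{Equations of $\kz_{w_0}$}{eqs}

\begin{subsub}\label{div}{\bf Lemma: }
Let $\beta\in R_w$. The subscheme $D_\beta$ of $\kz_w$ defined by
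$\beta\circ\nu_1=0$ is reduced and contained in $\kz_{s_\beta w}$.
\end{subsub}

\begin{proof}
The scheme $D_\beta$ is Cohen--Macaulay and flat over $\ker(\beta)$. So it
suffices to prove both assertions over the open set of the $h\in\ker(\beta)$ on
which no other positive root vanishes. The stabiliser of such an $h$ in $W$ is
$\{1,s_\beta\}$.

Let $z\in D_\beta$ be a point over $h$, and $v\in W$ such that $z\in\kz_v^0$.
Then $v\leq w$ and $v^{-1}h=w^{-1}h$. Since $s_\beta w>w$, we get $v=w$. As
$\nu_1$ is smooth on $\kz_w^0$, the scheme $D_\beta$ is smooth at $z$.

It remains to prove that $z\in\kz_{s_\beta w}$. Using the action of $G$ we can
suppose that $z=(x,B,wB)$. After conjugation by $B\cap wBw^{-1}$, the
semisimple part of $x$ is $h$. Then $x=h+x_\beta$, with $x_\beta$ in the root
space of $\beta$. Since $\kz_{s_\beta w}$ is closed, we can assume that
$x_\beta\neq0$.

Let $L$ be the Levi subgroup with roots $\pm\beta$, and
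\[B_L\ =\ L\cap B\ =\ L\cap wBw^{-1}\ .\]
For $\tau\neq0$, the element $x_\tau=x+\tau\beta^\vee$ fixes two points of
$L/B_L\simeq\P_1$, namely $B_L$ and a point $g_\tau B_L$ with
$g_\tau\in B_Ls_\beta B_L$. The only point fixed by $x$ is $B_L$, so
$g_\tau B_L$ tends to $B_L$ when $\tau$ tends to 0. The points
$(x_\tau,B,g_\tau wB)$ belong to $\kz^0_{s_\beta w}$ and tend to $z$.
\end{proof}

\begin{subsub}\label{stein}{\bf Theorem: }
Let $\Sigma\subset\kz$ be the closed subscheme defined by $\nu_2=w_0\nu_1$.
Then $\Sigma=\kz_{w_0}$. Hence $\Sigma$ is Cohen--Macaulay and flat over $\tc$,
and its fibre over $0$, the fibre product of two Springer resolutions, is
Cohen--Macaulay.
\end{subsub}

\begin{proof}
We have $\kz_{w_0}\subset\Sigma$. If $w\neq w_0$, then $Q_w$ vanishes on the
linear subspace $\{(h,w_0h)\}$, so it belongs to the ideal of $\Sigma$. It is
therefore enough to prove that these $Q_w$ generate the ideal of $\kz_{w_0}$ in
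$\kz$. We use the triangularity argument which shows that the Schubert classes
span equivariant cohomology.

Number the elements $v_1,\ldots,v_N=w_0$ of $W$ compatibly with the Bruhat
order. We work on an affine open subset of $\kz$. Let $i<N$, and let $\phi$ be
a function vanishing on $\kz_{v_j}$ for every $j>i$. Put $w=v_i$.

For $\beta\in R_w$, the function $\phi$ vanishes on $\kz_{s_\beta w}$. By lemma
\ref{div}, its restriction to $\kz_w$ is divisible by $\beta\circ\nu_1$. In
$\C[\tc]$ the intersection of the ideals $(\beta)$, $\beta\in R_w$, is
generated by the product of these roots. By flatness the same holds on $\kz_w$.
So by \ref{schub} there is a function $\psi$ such that $\phi-\psi Q_w$ vanishes
on $\kz_w$. It also vanishes on $\kz_{v_j}$ for $j>i$, since $v_j\not\leq w$.

Now start from a function $\phi$ vanishing on $\kz_{w_0}$, and apply this for
$i=N-1,\ldots,1$. We find that $\phi$ agrees on every component of $\kz$ with a
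combination of the $Q_w$, $w\neq w_0$. As $\kz$ is reduced, $\phi$ is equal to
this combination.
\end{proof}

\end{sub}

\section{Springer fibres with two Jordan blocks}

\Ssect{A degeneration of $(\P_1)^k$}{fam}

\begin{subsub}\label{defY} The family -- \rm
Let $R$ be a $\C$-algebra and $s=(s_1,\ldots,s_k)\in R^k$. Put
\[f=\prod_{i=1}^k(t-s_i)\ ,\qquad V_s=(R[t]/(f))^2\ ,\qquad s_{k+i}=s_i\ .\]
The powers of $t$ identify $V_s$ with $R^{2k}$. Let $\ky$ be the scheme over
$\A^k$ whose $R$-points are the pairs $(s,F)$, where $F$ is a complete flag of
subbundles of $V_s$ such that
\[(t-s_j)F_j\subset F_{j-1}\ ,\qquad 1\leq j\leq 2k\ .\]
It is a closed subscheme of the product of $\A^k$ and the flag variety. Its
fibre over 0 is the scheme $\kb_{(k,k)}$.

Let $s\in\C^k$ have distinct coordinates. Then $V_s$ is the direct sum of the
eigenspaces $W_1,\ldots,W_k$ of $t$, which are planes. Over any base, a
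$t$-stable subbundle is the direct sum of its intersections with the $W_i$. So
a flag as above amounts to a line in each $W_i$, and as schemes
\[\ky_s\ =\ \P(W_1)\times\cdots\times\P(W_k)\ .\]
On $\ky_s$ the class $\xi_i$ is the hyperplane class of the $i$-th factor, and
$\xi_{k+i}=-\xi_i$.
\end{subsub}

\begin{subsub} The symplectic form -- \rm
For $v,v'\in V_s$, let $\langle v,v'\rangle$ be the coefficient of $t^{k-1}$ in
$\det(v,v')\in R[t]/(f)$, written in the basis $1,t,\ldots,t^{k-1}$. This is a
perfect alternating $R$-bilinear form, and
$\langle tv,v'\rangle=\langle v,tv'\rangle$.
\end{subsub}

\begin{subsub}\label{lag}{\bf Lemma: }
Let $F\subset V_s$ be a $t$-stable subbundle of rank $k$. Suppose that the
characteristic polynomial of $t$ on $M=V_s/F$ is $f$. Then $F=F^\perp$.
\end{subsub}

\begin{proof}
We can assume that $M$ is free over $R$. Let $x$ be the matrix of $t$ on $M$.
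As an $R[t]$-module, $M$ is the cokernel of the square matrix $t-x$. So its
zeroth Fitting ideal is $(f)$. The same ideal can be computed from the
surjection $R[t]^2\to M$: it is generated by the $\det(v,v')$, for $v,v'$ in
the kernel. Hence $\det(v,v')=0$ in $R[t]/(f)$ for all $v,v'\in F$. So
$F\subset F^\perp$, and both are subbundles of rank $k$.
\end{proof}

\begin{subsub}\label{flat}{\bf Proposition: }
The scheme $\ky$ is Cohen--Macaulay and flat over $\A^k$.
\end{subsub}

\begin{proof}
Consider the scheme $\Sigma$ of theorem \ref{stein} for $\GL_k$. Its $R$-points
are the quadruples $(s,x,E,E')$, where $s\in R^k$, $x$ is an endomorphism of
$R^k$, and $E$, $E'$ are complete flags of subbundles of $R^k$ such that
\begin{equation}\label{sig}
(x-s_j)E_j\subset E_{j-1}\ ,\qquad (x-s_{k+1-j})E'_j\subset E'_{j-1}\ .
\end{equation}
Let $U\subset\Sigma\times\C^k\times\C^k$ be the open subset where the two
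additional vectors $v_1,v_2$ generate $R^k$ as an $R[x]$-module. By theorem
\ref{stein}, $U$ is Cohen--Macaulay and flat over $\A^k$.

Let $\ky'\to\ky$ be the bundle of bases of $V_s/F_k$. This morphism is smooth
and surjective, so it suffices to show that $\ky'\simeq U$ over $\A^k$.

Take an $R$-point of $\ky'$, so that $V_s/F_k=R^k$. Let $x$ be the endomorphism
induced by $t$, and $v_1,v_2$ the images of the two generators of $V_s$. The
flag $E_j=F_{k+j}/F_k$ satisfies the first condition of (\ref{sig}), so $x$ has
characteristic polynomial $f$. By lemma \ref{lag} we have $F_k=F_k^\perp$, and
we can put
\[E'_j\ =\ F_{k-j}^\perp/F_k\ ,\qquad 0\leq j\leq k\ .\]
Since $t$ is self-adjoint, the condition $(t-s_j)F_j\subset F_{j-1}$ is
equivalent to $(t-s_j)F_{j-1}^\perp\subset F_j^\perp$. For $1\leq j\leq k$
these are the conditions on $E'$ in (\ref{sig}). So we get an $R$-point of $U$.

Conversely, take an $R$-point of $U$. The characteristic polynomial of $x$ is
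$f$, so $f(x)=0$. Hence $v_1,v_2$ define a surjection $\pi:V_s\to R^k$ with
$\pi t=x\pi$. By lemma \ref{lag} its kernel is its own orthogonal. Put
\[F_{k+j}=\pi^{-1}(E_j)\ ,\qquad F_{k-j}=\pi^{-1}(E'_j)^\perp\ ,\qquad
0\leq j\leq k\ .\]
This is an $R$-point of $\ky'$. The two constructions are functorial in $R$ and
inverse to each other.
\end{proof}

\end{sub}

\bigskip

\Ssect{Proof of the main result}{main}

\begin{subsub} Proof of theorem B -- \rm
{\em The case $a=b=k$ -- } Part {\bf 3} follows from \ref{defY} and proposition
\ref{flat}. By flatness, $s_1,\ldots,s_k$ is a regular sequence at every point
of $\ky_0=\kb_{(k,k)}$. So this fibre is Cohen--Macaulay, which is {\bf 1}.

Intersection numbers are constant in a flat projective family. We compute that
of $\frac1{k!}(\sum_ly_l\xi_l)^k$ on the cycle $\sum_Tm_T[X_T]$ of $\ky_0$,
using lemma \ref{deg}, and on a general fibre, using \ref{defY}. This gives
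\begin{equation}\label{rect}
\sum_Tm_TP_T\ =\ \prod_{i=1}^k(y_i-y_{k+i})\ ,
\end{equation}
which is {\bf 2}.

\medskip

{\em The case $a>b$ -- } Let $n=a+b$. If $T$ has shape $(a,b)$, let
$\widehat T$ be the tableau of shape $(a,a)$ obtained by adding
$n+1,\ldots,2a$ to the second row. We apply lemma \ref{box}, {\bf 2}, $a-b$
times. It shows that $\kb_{(a,b)}$ is Cohen--Macaulay and that
$m_T=m_{\widehat T}$.

Now take the coefficient of $y_{n+1}\cdots y_{2a}$ in (\ref{rect}), with $k=a$.
On the right we get $(-1)^{a-b}\prod_{i=1}^b(y_i-y_{a+i})$. On the left there
are two kinds of tableaux.
\begin{enumerate}
\item[--] The arcs of $\widehat T$ are those of $T$, together with $a-b$ arcs
$(i,j)$ such that $i\leq n<j$. So $P_{\widehat T}$ gives $(-1)^{a-b}P_T$.
\item[--] Any other tableau has an entry greater than $n$ in its first row,
hence an arc with both ends greater than $n$. The variables at the two ends of
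an arc never occur in the same monomial, so this tableau gives 0.
\end{enumerate}
This proves {\bf 2}.\qed
\end{subsub}

\begin{subsub} Proof of corollary C -- \rm
A Cohen--Macaulay scheme is reduced if it is generically reduced, so {\bf 1}
follows from theorems A and B.

For {\bf 2}, we use the independent variables $\alpha_i=y_i-y_{i+1}$. Let $T$
be the tableau of shape $(a,b)$ with second row $b+1,b+3,\ldots,3b-1$. Then
\[P_T\ =\ \alpha_b\alpha_{b+2}\cdots\alpha_{3b-2}\ .\]
For $1\leq i\leq b$, the factor $y_i-y_{a+i}=\alpha_i+\cdots+\alpha_{a+i-1}$
contains each of these $b$ variables, because $a\geq3b-2$. So the monomial
$P_T$ has coefficient $b!$ in the product of these factors.

Suppose that this monomial occurs in some $P_{T'}$, and that $T'$ has an arc
$(i,j)$ with $\delta=(j-i+1)/2\geq2$. This arc and the $\delta-1$ arcs inside
it supply $\delta$ variables of the monomial, with indices in $[i,j-1]$. No two
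of these indices are consecutive, so they are $i,i+2,\ldots,j-1$. But the inner
arcs supply $\delta-1$ indices in $[i+1,j-2]$, where only $\delta-2$ are
available. This is a contradiction. So all the arcs of $T'$ join consecutive
integers, and $T'=T$. Hence $m_T=b!$. The assertion about an arbitrary
$\lambda$ follows from lemma \ref{box}, {\bf 1}.

For {\bf 3}, the arcs $(i,k+i)$, $1\leq i\leq k$, cross pairwise. For
$p<q<r<s$, identity (\ref{plu}) replaces two crossing arcs by their two
non-crossing resolutions. Repeat this until no crossing is left. By
(\ref{rect}) and the linear independence of the $P_T$, the diagram of $T$ is
obtained exactly $m_T$ times. By \cite{na1} (see also \cite{hjo}), the total
number of diagrams obtained in this way from $k$ pairwise crossing arcs,
counted with repetitions, is $E_{k+1}$.\qed
\end{subsub}

\end{sub}

\end{document}
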